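# A short proof of the stability of solitons, including algebraic ones, for Schrödinger equations of derivative type

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Hayashi proved that for $-3/16<b<0$ every soliton of $iu_t+u_{xx}+i|u|^2u_x+b|u|^4u=0$ is orbitally stable in $H^1(\mathbb R)$, including the algebraically decaying ones. We give an elementary proof. Completing a square yields an exact identity in which the conserved quantities control both the maximum of $|u|$ and the error in a first-order ODE for the soliton. All velocities are treated at once, and the only result quoted is local well-posedness.

## 1. Introduction

Consider
$$
iu_t+u_{xx}+i|u|^2u_x+b|u|^4u=0,\qquad (t,x)\in\mathbb R\times\mathbb R. \tag{1}
$$
We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm. The energy, mass and momentum are
$$
E(u)=\int\Big(\frac12|u'|^2-\frac14|u|^2\operatorname{Re}(iu'\bar u)-\frac b6|u|^6\Big),\qquad
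M(u)=\|u\|^2,\qquad P(u)=\int\operatorname{Re}(iu'\bar u).
$$
They are continuous on $H^1$ and invariant under translations and phase rotations. We use the standard Cauchy theory.

**Local well-posedness** ([8, 11]). *Each $u_0\in H^1(\mathbb R)$ determines a maximal solution $u\in C((T_-,T_+);H^1)$ of (1), which conserves $E$, $M$ and $P$. If $\|u(t)\|_{H^1}$ is bounded on $(T_-,T_+)$, the solution is global.*

Put
$$
a=\frac1{16}+\frac b3,
$$
so that $-3/16<b<0$ means $0<a<1/16$. For $a>0$ and $-2\sqrt\omega<c\le2\sqrt\omega$, equation (1) has the soliton $e^{i\omega t}\phi(x-ct)$, where
$$
\phi(x)=\Phi(x)\exp\Big(\frac{icx}2-\frac i4\int_{-\infty}^x\Phi^2\Big).
$$
Here $\Phi>0$ and, with $\nu=\sqrt{4\omega-c^2}$,
$$
\Phi(x)^2=\frac{2\nu^2}{\sqrt{c^2+16a\nu^2}\,\cosh(\nu x)-c}\quad(\nu>0),\qquad
\Phi(x)^2=\frac{4c}{c^2x^2+16a}\quad(\nu=0). \tag{2}
$$
The soliton with $\nu=0$, that is $c=2\sqrt\omega$, is called *algebraic*.

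**Theorem** (Hayashi [7, Theorem 1.2]). *Let $-3/16<b<0$ and $-2\sqrt\omega<c\le2\sqrt\omega$. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\|u_0-\phi\|_{H^1}<\delta$, then the solution of (1) with $u(0)=u_0$ is global and*
$$
\sup_{t\in\mathbb R}\ \inf_{\theta,y\in\mathbb R}\|u(t)-e^{i\theta}\phi(\cdot-y)\|_{H^1}<\varepsilon .
$$

### Previous results

For $b=0$, Colin and Ohta [2] proved stability when $c^2<4\omega$. Shen, Wu and Yang [14] recently proved it for the algebraic soliton, using complete integrability, which is not expected to persist for $b\ne0$. For $b>0$, Ohta [10] found both stable and unstable solitons. Phan [12] applies the Colin–Ohta criterion to other powers with $b\ge0$. The spectral theory of Grillakis, Shatah and Strauss [4, 5] does not apply to algebraic solitons, because the linearized operator has no spectral gap.

The only earlier proof of the full Theorem that I know is the one in [7]. It imports from [6] three ingredients:

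- the characterization of the solitons as minimizers on a Nehari manifold, in the space $\dot H^1\cap L^4$ when $\nu=0$;
- the compactness of minimizing sequences;
- formulas for the soliton mass and momentum, and the sign of the momentum.

It then controls the flow with invariant potential wells. It treats $c>0$, $c=0$ and $c<0$ separately, and needs a further step when $c=2\sqrt\omega$.

### What is new

The statement is Hayashi's; the contribution here is the proof. It rests on identity (9) below and uses none of the three ingredients above. There is no minimization problem, no concentration-compactness, no linearized operator and no division into cases. The only compactness needed is the Arzelà–Ascoli theorem. Section 6 shows that the same argument gives the other stability theorem of [7], for $b\le-3/16$, and the Colin–Ohta theorem.

Several underlying ideas are classical. Completing the square in a one-dimensional energy goes back to Sz.-Nagy [15] and Bogomolny [1]. Splitting the line at a maximum point, and controlling the maximum by conservation laws, is how Constantin and Strauss [3] treated peakons. Comparing the actions of nearby solitons is Shatah's idea [13], also used in [2, 7]. Stability conditions are expressed by quadratures in [9]. What makes these ideas work here uniformly up to $c=2\sqrt\omega$ is the family (7), in which one root of a quadratic polynomial follows the maximum of $|u|^2$ while the other root stays fixed.

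## 2. Completing the square

For arbitrary $(\omega,c)\in\mathbb R^2$ define
$$
S_{\omega,c}=E+\frac\omega2M+\frac c2P,\qquad
q_{\omega,c}(s)=\omega-\frac{c^2}4+\frac c4s-as^2,
$$
$$
G_cu=u\,\exp\Big(-\frac{icx}2+\frac i4\int_{-\infty}^x|u|^2\Big).
$$
We call $\|u\|_\infty^2$ the *height* of $u\in H^1$. It is attained, since $u$ is continuous and vanishes at infinity.

**Lemma 1.** *Let $u\in H^1$ have height $h=|u(y)|^2$, and suppose $q=q_{\omega,c}\ge0$ on $[0,h]$. Then, with $w=G_cu$,*
$$
S_{\omega,c}(u)=\int_0^h\sqrt{q(s)}\,ds+\frac12\|r\|^2,\qquad
r=w'+\operatorname{sgn}(x-y)\sqrt{q(|w|^2)}\;w .
$$

*Proof.* Let $\rho=|u|^2=|w|^2$. We have
$$
|w'|^2=|u'|^2+\Big(c-\frac\rho2\Big)\operatorname{Re}(iu'\bar u)+\Big(\frac c2-\frac\rho4\Big)^2\rho ,
$$
and therefore
$$
2S_{\omega,c}(u)=\int\big(|w'|^2+\rho\,q(\rho)\big).
$$
Let $Q(s)=\int_0^s\sqrt q$, a $C^1$ function on $[0,h]$. Since $\rho'=2\operatorname{Re}(w'\bar w)$,
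$$
|r|^2=|w'|^2+\rho\,q(\rho)+\operatorname{sgn}(x-y)\,\big(Q(\rho)\big)' .
$$
The last term integrates to $-2Q(h)$, because $\rho(y)=h$ and $\rho(\pm\infty)=0$. ∎

## 3. A barrier for the height

From now on fix $b,\omega,c$ as in the Theorem, and write $q=q_{\omega,c}$ and $H=\Phi(0)^2$.

In both cases of (2), differentiation shows that $z=\Phi^{-2}$ satisfies $(z')^2=\nu^2z^2+cz-4a$. Equivalently, $(\Phi')^2=\Phi^2q(\Phi^2)$. Moreover $\Phi$ is even, tends to $0$ at infinity, and has $\Phi'<0$ on $(0,\infty)$. Hence
$$
\Phi'=-\operatorname{sgn}(x)\sqrt{q(\Phi^2)}\;\Phi,\qquad q>0\ \text{ on }(0,H),\qquad q(H)=0. \tag{3}
$$
The substitution $s=\Phi(x)^2$ on each half-line gives
$$
M_0:=\int\Phi^2=\int_0^H\frac{ds}{\sqrt{q(s)}},\qquad
N_0:=\int\Phi^4=\int_0^H\frac{s\,ds}{\sqrt{q(s)}}. \tag{4}
$$
By the definition of $\phi$,
$$
G_c\phi=\Phi,\qquad M(\phi)=M_0,\qquad P(\phi)=-\frac c2M_0+\frac14N_0. \tag{5}
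$$

**Lemma 2.** *There are a compact interval $I\subset(0,\infty)$ with $H$ in its interior, and a continuous curve $I\ni h\mapsto(\omega_h,c_h)$ with $(\omega_H,c_H)=(\omega,c)$, with the following properties. Write $q_h=q_{\omega_h,c_h}$ and $S_h=S_{\omega_h,c_h}$. Then $q_h\ge0$ on $[0,h]$, and the continuous function*
$$
F(h)=d(h)-S_h(\phi),\qquad\text{where}\quad d(h)=\int_0^h\sqrt{q_h(s)}\,ds, \tag{6}
$$
*vanishes at $H$ and is positive on $I\setminus\{H\}$.*

*Proof.* Since $q(H)=0$, we can factor $q(s)=(H-s)(k+as)$, where $k=q(0)/H\ge0$. We move the root $H$ and keep the other factor:
$$
q_h(s)=(h-s)(k+as),\qquad\text{that is,}\quad c_h=4(ah-k),\quad \omega_h=kh+\frac{c_h^2}4. \tag{7}
$$
Clearly $q_h\ge0$ on $[0,h]$. Lemma 1 and (3) give $F(H)=0$. It remains to show that $F'(H)=0$ and $F''(H)>0$.

With $\eta=h-H$ we have $c_h=c+4a\eta$ and $\omega_h=\omega+(k+2ac)\eta+4a^2\eta^2$. So (5) gives
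$$
S_h(\phi)=S_H(\phi)+\tfrac12(kM_0+aN_0)\,\eta+2a^2M_0\,\eta^2 .
$$

The function $d(h)=h^2\int_0^1\sqrt{(1-\tau)(k/h+a\tau)}\,d\tau$ is smooth for $h>0$. It is also the convolution
$$
d(h)=(f*g)(h)=\int_0^hf(h-s)g(s)\,ds,\qquad f(s)=\sqrt s,\quad g(s)=\sqrt{k+as}.
$$
Both $f$ and $g$ are absolutely continuous on bounded subintervals of $[0,\infty)$, even when $k=0$, and $f(0)=0$. Hence $d'=f'*g$ and $d''=g(0)f'+f'*g'$. By (4),
$$
d'(H)=\frac12\int_0^H\frac{k+as}{\sqrt{q(s)}}\,ds=\frac12(kM_0+aN_0),
$$
$$
d''(H)=\frac12\sqrt{\frac kH}+\frac a4\int_0^H\frac{ds}{\sqrt{q(s)}}=\frac12\sqrt{\frac kH}+\frac a4M_0 .
$$
Thus $F'(H)=0$ and, since $0<a<1/16$,
$$
F''(H)=\frac12\sqrt{\frac kH}+\frac a4(1-16a)M_0>0. \tag{8}
$$
Any sufficiently small interval $I$ around $H$ will do. ∎

Now let $u\in H^1$ have height $h=|u(y)|^2\in I$. Applying Lemma 1 with the parameters $(\omega_h,c_h)$ and subtracting $S_h(\phi)$ gives the key identity
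$$
\boxed{\;F(h)+\tfrac12\|r\|^2=S_h(u)-S_h(\phi)\;} \tag{9}
$$
where
$$
w=G_{c_h}u,\qquad r=w'+\operatorname{sgn}(x-y)\sqrt{q_h(|w|^2)}\;w .
$$
Both terms on the left of (9) are nonnegative. The right side is a combination, with bounded coefficients, of the conserved differences $E(u)-E(\phi)$, $M(u)-M(\phi)$ and $P(u)-P(\phi)$.

## 4. Approximate solutions of the first-order equation

A solution of the ODE in (3) may rest at its maximum for a while before it descends. The mass rules this out.

**Lemma 3.** *Let $h_n\in I$ and $w_n\in H^1$ satisfy $w_n(0)=\|w_n\|_\infty=\sqrt{h_n}$. Put $p_n=\operatorname{sgn}(x)\sqrt{q_{h_n}(|w_n|^2)}$, and suppose that*
$$
h_n\to H,\qquad \|w_n\|\to\|\Phi\|,\qquad r_n:=w_n'+p_nw_n\to0\ \text{ in }L^2 .
$$
*Then a subsequence of $(w_n)$ converges to $\Phi$ in $H^1$.*

*Proof.* The $p_n$ are uniformly bounded, so $(w_n)$ is bounded in $H^1$. By Arzelà–Ascoli, a subsequence converges locally uniformly to some $w$ with $|w|^2\le H$. Fatou's lemma gives $\|w\|\le\|\Phi\|$. Also $p_n\to p:=\operatorname{sgn}(x)\sqrt{q(|w|^2)}$ pointwise.

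Passing to the limit in $w_n(x)=\sqrt{h_n}+\int_0^x(r_n-p_nw_n)$, we find $w'=-pw$ and
$$
w(x)=\sqrt H\,\exp\Big(-\int_0^xp\Big).
$$
So $w$ is positive, nondecreasing for $x<0$ and nonincreasing for $x>0$. Since $w\in L^2$, the set $\{w^2=H\}$ is a compact interval $[x_-,x_+]$ containing $0$.

For $x>x_+$ we have $0<w^2<H$, so $q(w^2)>0$. Separating variables in $(w^2)'=-2w^2\sqrt{q(w^2)}$ gives
$$
\int_{w(x)^2}^H\frac{ds}{2s\sqrt{q(s)}}=x-x_+ .
$$
By (3), $\Phi$ satisfies the same relation with $0$ in place of $x_+$. Hence $w(x)=\Phi(x-x_+)$ for $x>x_+$, and likewise $w(x)=\Phi(x-x_-)$ for $x<x_-$. Consequently
$$
\|\Phi\|^2\ge\|w\|^2=\|\Phi\|^2+H(x_+-x_-),
$$
which forces $x_\pm=0$ and $w=\Phi$.

Thus $w_n\rightharpoonup\Phi$ weakly in $L^2$. The norms converge, so $w_n\to\Phi$ in $L^2$. Finally,
$$
w_n'-\Phi'=r_n-p_n(w_n-\Phi)-(p_n-p)\Phi\to0\quad\text{in }L^2,
$$
where the last term tends to zero by dominated convergence. ∎

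## 5. Proof of the Theorem

Let $u_n$ be maximal solutions with $u_n(0)\to\phi$ in $H^1$. It suffices to prove two claims, since a failure of the Theorem would produce a sequence violating one of them.

1. The solution $u_n$ is global for large $n$.
2. For any times $t_n$, a subsequence of $u_n(t_n)$ converges to $\phi$ in $H^1$ after translations and phase rotations.

Set
$$
\delta_n=\max_{h\in I}|S_h(u_n(0))-S_h(\phi)|,
$$
so that $\delta_n\to0$. Each $S_h$ is conserved. Therefore (9), applied to $u_n(t)$ or to any translate and phase rotation of it, gives
$$
F(h)+\tfrac12\|r\|^2\le\delta_n\qquad\text{whenever } h=\|u_n(t)\|_\infty^2\in I. \tag{10}
$$

*Claim 1.* For large $n$, the height of $u_n(0)$ lies in $I$ and $\delta_n<\min_{\partial I}F$. The height of $u_n(t)$ is continuous in $t$, and by (10) it never equals an endpoint of $I$. So it stays in $I$, and (10) holds throughout the lifespan.

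The definitions of $w$ and $r$ give the pointwise bound $|\partial_xu_n|\le|r|+C|u_n|$, with $C$ independent of $n$ and $t$. By (10) and conservation of mass, $\|u_n(t)\|_{H^1}$ is bounded. Hence $u_n$ is global.

*Claim 2.* Let $h_n$ be the height of $u_n(t_n)$, attained at $y_n$. Put
$$
U_n=e^{i\theta_n}u_n(t_n,\cdot+y_n),\qquad w_n=G_{c_{h_n}}U_n,
$$
with $\theta_n$ chosen so that $w_n(0)=\sqrt{h_n}$. Apply (10) to $U_n$ with $y=0$. In the notation of Lemma 3, it gives $r_n\to0$ in $L^2$ and $F(h_n)\to0$. By Lemma 2, $h_n\to H$. Also $\|w_n\|=\|u_n(0)\|\to\|\Phi\|$. Lemma 3 now shows that $w_n\to\Phi$ in $H^1$ along a subsequence.

It remains to undo the gauge. We have $U_n=e^{i\alpha_n}w_n$ and $\phi=e^{i\alpha}\Phi$, where
$$
\alpha_n=\frac{c_{h_n}x}2-\frac14\int_{-\infty}^x|w_n|^2,\qquad
\alpha=\frac{cx}2-\frac14\int_{-\infty}^x\Phi^2 .
$$
Along the subsequence, $\alpha_n\to\alpha$ pointwise and $\alpha_n'\to\alpha'$ in $L^\infty$. By dominated convergence, $f_n\to f$ in $L^2$ implies $e^{i\alpha_n}f_n\to e^{i\alpha}f$ in $L^2$. Taking $f_n=w_n$ and then $f_n=w_n'+i\alpha_n'w_n$ gives $U_n\to\phi$ in $H^1$. The Theorem is proved. ∎

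## 6. Complements

This section is not needed for the Theorem. Sections 4 and 5 use the hypotheses on $(b,\omega,c)$ only through (3) and the statement of Lemma 2. So they prove stability whenever these two hold.

**The case $b=0$, $c^2<4\omega$.** Here $a=1/16$ and $k>0$, so (8) is still positive. The proof applies unchanged and gives the theorem of Colin and Ohta [2], in the gauge (1).

**The case $b\le-3/16$** ([7, Theorem 1.4]). Now $a\le0$. The solitons are given by (2) with $c<0$, $\nu>0$ and $c^2+16a\nu^2>0$, and (3)–(5) hold as before. We prove Lemma 2 using a different curve.

Let $V(s)=|c|s/4+as^2$, so that $q(s)=V(H)-V(s)$. The root $H$ is simple, because the discriminant $(c^2+16a\nu^2)/16$ of $q$ is positive. With (3) this gives $V'(H)>0$. Since $V$ is concave, $V'>0$ on $[0,\max I]$ if $I$ is small.

Take $c_h=c$ and $\omega_h=c^2/4+V(h)$. Then $q_h(s)=V(h)-V(s)>0$ on $[0,h)$, and $F(H)=0$ as before. Differentiating (6) gives
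$$
F'(h)=\tfrac12V'(h)\big(m(h)-M_0\big),
$$
where
$$
m(h)=\int_0^h\frac{ds}{\sqrt{q_h(s)}}=\int_0^1\frac{d\tau}{\sqrt{(1-\tau)\big(\frac{|c|}{4h}+a(1+\tau)\big)}} .
$$
The last integral is strictly increasing in $h$, and $m(H)=M_0$ by (4). So $F$ has a strict minimum on $I$ at $H$, which proves Lemma 2. Together with the Theorem, this shows that **every soliton of (1) is stable for every $b<0$**.

**The algebraic soliton.** When $c=2\sqrt\omega$ we have $k=0$, $M_0=\pi/\sqrt a$ and $d(h)=\frac\pi8\sqrt a\,h^2$. The curve (7) is then the scaling curve used in [7], and $F$ is exactly quadratic. For every $u\in H^1$, with $h=\|u\|_\infty^2$, identity (9) reads
$$
-\frac{2\pi}3\,b\sqrt a\,(h-H)^2+\frac12\|r\|^2
=\big[E(u)-E(\phi)\big]+2ah\big[P(u)-P(\phi)\big]+2a^2h^2\big[M(u)-M(\phi)\big].
$$
This displays the role of the hypothesis $b<0$. At $b=0$ the first term vanishes, so the method does not reach the integrable endpoint case settled in [14].
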